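\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Observation}{Observation}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\dc}{\dim_{COG}}

\begin{document}
\title{Representing graphs of treewidth $k$\\as the intersection of $o(k)$ cographs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cograph dimension $\dc(G)$ of a graph $G$ is the least number of cographs on $V(G)$ whose edge sets intersect in $E(G)$. Chacko and Francis proved that $\dc(G)\leq\tw(G)+2$, where $\tw(G)$ is the treewidth of $G$. We show that the dependence on treewidth is sublinear: every graph of treewidth at most $k$ has cograph dimension $O(k\log\log k/\log k)$. This is optimal up to the factor $\log\log k$, since some such graphs have cograph dimension $\Omega(k/\log k)$. For graphs of treedepth at most $k$, we show that the maximum is $\Theta(k/\log k)$.
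\end{abstract}

\section{Introduction}

Graphs are finite, simple and undirected, and logarithms are to base 2. A graph $G$ is the \emph{intersection} of graphs $G_1,\ldots,G_d$ on $V(G)$ if $E(G)=E(G_1)\cap\cdots\cap E(G_d)$. The following parameter is due to Kratochv\'il and Tuza~\cite{KT}.

\begin{Definition}[Intersection dimension]
For a graph class $\mathcal A$, the number $\dim_{\mathcal A}(G)$ is the least $d$ such that $G$ is the intersection of $d$ members of $\mathcal A$.
\end{Definition}

A \emph{cograph} is a graph with no induced path on four vertices. We write $COG$, $TH$ and $PER$ for the classes of cographs, threshold graphs and permutation graphs, so that $TH\subseteq COG\subseteq PER$. The number $\dc(G)$ is the \emph{cograph dimension} of $G$.

A bound on $\dc(G)$ that is quadratic in the treewidth $\tw(G)$ follows from the work of Aravind and Subramanian~\cite{AS}. Chacko and Francis~\cite{CF} improved it to
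\begin{equation}\label{eq:CF}
\dc(G)\leq\tw(G)+2,
\end{equation}
which to our knowledge has remained the best bound. Two related parameters also have linear bounds. Chandran and Sivadasan~\cite{CS} showed that the boxicity, which is the intersection dimension for interval graphs, is at most $\tw(G)+2$. Francis, Majumder and Mathew~\cite{FMM} showed that $\dim_{TH}(G)\leq 2(\tw(G)+1)$. For both of these parameters, linear growth is necessary~\cite{Roberts,FMM}.

We show that cographs behave differently. Our results are as follows.
\begin{itemize}
\item Every graph of treewidth at most $k$ has $\dc(G)=O(k\log\log k/\log k)$.
\item Some graphs of treewidth at most $k$ have $\dc(G)=\Omega(k/\log k)$.
\item The largest cograph dimension of a graph of treedepth at most $k$ is $\Theta(k/\log k)$.
\end{itemize}
The first is the main result, and the second is a standard counting argument. We do not close the gap of $\log\log k$ between them. Our constants are large, so nothing is gained for small treewidth.

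The closest earlier sublinear bound is in terms of the number of vertices. Pudl\'ak and R\"odl~\cite{PR} covered every bipartite graph on $n$ vertices by $O(n/\log n)$ disjoint unions of complete bipartite graphs. The idea of treating logarithmically many vertices at once goes back to Lupanov~\cite{Lupanov}. Our task is to make it work along a tree decomposition with arbitrarily many bags. We use the coloured rooted tree from~\cite{CS,CF}, and we use~\eqref{eq:CF} for graphs of smaller treewidth. We also borrow the latest appearance record from automata theory~\cite{GH} and the method of doubling weights after a failure~\cite{Littlestone,Clarkson}.

Section~\ref{sec:prelim} divides the non-edges of $G$ into types, and Section~\ref{sec:keys} shows how to pack many small cographs into a few large ones. Sections~\ref{sec:far} and~\ref{sec:near} treat the two main types of non-edges. The theorems are deduced in Section~\ref{sec:main}, and Section~\ref{sec:conclusion} lists open questions.

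\section{Preliminaries}\label{sec:prelim}

Cographs are closed under complementation, induced subgraphs, disjoint union, and substitution of a cograph for a vertex~\cite{CLS}. They include complete bipartite graphs, threshold graphs and comparability graphs of rooted forests.

Call a cograph \emph{admissible} if it is a subgraph of $\overline G$. By adding isolated vertices and taking complements, we obtain the following.

\begin{Observation}\label{obs:cover}
If $d\geq1$ admissible cographs cover all non-edges of $G$, then $\dc(G)\leq d$.
\end{Observation}

Until Section~\ref{sec:main}, $G$ has treewidth less than $k$, and $k$ exceeds a large absolute constant. Put
\[
\ell=\lceil\log k\rceil,\qquad F=\ell^{13},\qquad s=\max\{j\colon F^{30j}\leq k\}.
\]
Then $s\leq\ell$ and $s=\Theta(\log k/\log\log k)$.

Take a rooted tree decomposition with bags of size at most $k$, in which each bag has exactly one vertex that is not in the parent bag. Identifying each node with this vertex gives a rooted tree $T$ on $V(G)$. Going down $T$, give each vertex $v$ a \emph{slot} $c(v)\in\{0,\ldots,k-1\}$ so that the vertices of each bag have distinct slots.

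A vertex $u$ is \emph{alive at} $v$ if $u$ is a proper ancestor of $v$ and no other vertex of the path from $u$ to $v$ has slot $c(u)$. The properties of tree decompositions give the next observation.

\begin{Observation}\label{obs:alive}
If $uv\in E(G)$, then one of $u,v$ is alive at the other. The vertex $v$ and the vertices alive at $v$ have distinct slots. If $u$ is alive at $v$, then it is alive at every vertex after $u$ on the path to $v$.
\end{Observation}

Words such as ``before'' and ``later'' refer to the order along a path from the root.

Fix a set of at most $\lceil k/s\rceil$ slots. Let $A$ be the set of vertices with these slots, and let $B=V(G)\setminus A$. Consider a non-edge $uv$ such that $u\in A$ is an ancestor of $v\in B$. We call $(u,v)$ a \emph{near pair} if $u$ is alive at $v$, and a \emph{far pair} otherwise. We shall cover each of these two types by $O(k/s^2)$ admissible cographs.

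\begin{Definition}[Blocks and streams]
Fix $W\subseteq V(G)$. A \emph{block} is a connected subset of $T$, and its \emph{top} is its vertex closest to the root. A block is \emph{closed at} $v$ if it does not contain $v$ but its top is an ancestor of $v$. It is \emph{alive at} $v$ if it contains $v$ or a vertex of $W$ that is alive at $v$.

A \emph{stream} is a block together with a partition of it into blocks, called its \emph{items}. A stream has \emph{width at most} $m$ if, at each of its vertices, at most $m$ of its items are closed and alive.
\end{Definition}

A block that is alive at $v$ is alive at every vertex of the path from its top to $v$.

\begin{Lemma}\label{lem:split}
Let $S$ be a stream of width at most $Dq$, where $D,q$ are positive integers. There are partitions $\mathcal P_0,\ldots,\mathcal P_{D+1}$ of $S$ into blocks, each refining the previous one, such that $\mathcal P_0=\{S\}$, the members of $\mathcal P_{D+1}$ are the items of $S$, and the following holds for $1\leq j\leq D+1$. Each $S'\in\mathcal P_{j-1}$, with the members of $\mathcal P_j$ inside it as items, is a stream of width at most $q$. Moreover, at each vertex of $S'$, the closed items of $S'$ other than the latest one together contain fewer than $q$ alive items of $S$.
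\end{Lemma}
\begin{proof}
We go down the tree. The first item of $S$ starts a member of each partition. Let $v$ be the top of a later item, and let $E_j\in\mathcal P_j$ contain the parent of $v$. Take the least $j\geq1$ such that fewer than $q$ items of $S$ inside $E_{j-1}\setminus E_j$ are alive at $v$. The width of $S$ ensures that $j\leq D+1$. Add the item of $v$ to $E_0,\ldots,E_{j-1}$, and let it start new members of $\mathcal P_j,\ldots,\mathcal P_{D+1}$.

The last assertion holds when a new item of $S'$ starts, by the choice of $j$. It remains true throughout that item, since a closed item that is not alive never becomes alive again. It implies that $S'$ has width at most $(q-1)+1$.
\end{proof}

We call these streams $S'$ the \emph{substreams} of $S$ of \emph{level} $j$. Items of different streams are regarded as different, even when they are equal as sets. Each vertex of $S$ lies in $D+1$ substreams. Two vertices in different items of $S$ lie in different items of exactly one substream, which we say \emph{separates} them.

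\section{From keys to cographs}\label{sec:keys}

A \emph{key} $x$ consists of a set of \emph{holders}, a set of \emph{users}, and an admissible cograph $H_x$ on the union of these sets. In the next lemma the total number of keys is unrestricted.

\begin{Lemma}\label{lem:keys}
Let $k/\ell^2\leq w\leq k$. Consider a finite set of keys such that no vertex both holds a key and uses a key. Suppose that:
\begin{enumerate}
\item[(a)] each vertex holds at most $k/\ell^6$ keys and uses at most $w$ keys;
\item[(b)] the keys have labels in $\{1,\ldots,k^3\}$, and keys with a common holder or a common user have different labels;
\item[(c)] for each user $v$ of a key $x$, we are given a set $R(x,v)$ of holders adjacent to $v$ in $H_x$, and the vertices of $R(x,v)$ hold at most $\ell$ different sets of keys.
\end{enumerate}
Then $13w$ admissible cographs cover all pairs $uv$ with $u\in R(x,v)$ for some $x$.
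\end{Lemma}
\begin{proof}
Let $\Delta=6\ell^2$, and let $d$ be a multiple of $\Delta$ with $12w\leq d\leq13w$. Divide $\{1,\ldots,d\}$ into $\Delta$ equal layers. For each label $\lambda$, form a set $\Phi(\lambda)$ by choosing one element of each layer uniformly and independently. We claim that with positive probability:
\begin{enumerate}
\item[(i)] the sets of any $r\leq k/\ell^6$ labels have a union of size at least $(\Delta-3\ell)r$;
\item[(ii)] for $r\leq w$, no set of $r-1$ elements contains at least half of $\Phi(\lambda)$ for $r$ different labels $\lambda$.
\end{enumerate}
For (i), fix $r$ labels and expose their choices in turn. Each choice repeats an earlier one with probability at most $r\Delta/d\leq1/(2\ell^2)$. So $3\ell r$ repetitions occur with probability at most $\binom{\Delta r}{3\ell r}(2\ell^2)^{-3\ell r}\leq(e/\ell)^{3\ell r}\leq k^{-4r}$.

For (ii), fix the labels and the set. The number of choices that fall in the set is a sum of independent indicators with mean at most $r\Delta/12$. It reaches $r\Delta/2$ with probability at most $(e/6)^{r\Delta/2}\leq k^{-6r}$. There are at most $k^{3r}$ cases in (i) and $k^{5r}$ cases in (ii), so the claim follows by a union bound.

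Write $\Phi(x)$ for the set of the label of $x$. By (i) and Hall's theorem, each holder $u$ can choose pairwise disjoint sets $\Phi_u(x)\subseteq\Phi(x)$ of size $\Delta-3\ell$, one for each key $x$ that it holds. Let this choice depend only on the set of keys held. By (c), at least $\Delta/2$ elements of $\Phi(x)$ lie in $\Phi_u(x)$ for all $u\in R(x,v)$. By (ii) and Hall's theorem, each user $v$ can choose one such element $\phi_v(x)$ for each of its keys, with all choices distinct.

For $1\leq i\leq d$, take from each $H_x$ the subgraph induced by the holders $u$ with $i\in\Phi_u(x)$ and the users $v$ with $\phi_v(x)=i$. These subgraphs are vertex-disjoint, so their union is an admissible cograph. The $d$ cographs cover the required pairs.
\end{proof}

\section{Far pairs}\label{sec:far}

Let $T_y$ denote the subtree of $T$ rooted at $y$.

\begin{Lemma}\label{lem:exit}
Let $T$ be partitioned into blocks. For each top $y$ other than the root, let $Z_y$ be a subset of the block containing the parent of $y$, such that no vertex of $Z_y$ is alive at $y$. Suppose that the sets $Z_y$ inside any one block are totally ordered by inclusion. Then some admissible cograph joins all of $Z_y$ to all of $T_y$, for every $y$.
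\end{Lemma}
\begin{proof}
Let $X$ be the block containing the root, and let $y_1,\ldots,y_r$ be the tops whose parents lie in $X$. Make $X$ an independent set, make $\{y_1,\ldots,y_r\}$ a clique, and join $y_i$ to $Z_{y_i}$. This is a threshold graph. Substitute for each $y_i$ the cograph on $T_{y_i}$ given by induction. Each new edge joins either two incomparable vertices, or a vertex to a descendant at which it is not alive. So the result is admissible.
\end{proof}

\begin{Lemma}\label{lem:far}
The far pairs are covered by $O(k/s^2)$ admissible cographs.
\end{Lemma}
\begin{proof}
Put $n=\ell^2$, and divide the slots of $A$ into at most $2k/(sn)$ groups of size at most $n$. Fix a group $Q$, and let $W$ be the set of vertices with slots in $Q$. We construct at most $F^s$ admissible cographs on $V(G)$, from which each $v\in B$ can select at most $9n/s$ that cover all far pairs $(u,v)$ with $u\in W$.

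This suffices. Turn each of these cographs, for each group, into a key that is held by all of $W$ and used by the vertices that select it, and take the induced subgraph as $H_x$. Give all keys different labels, and let $R(x,v)$ consist of all holders adjacent to $v$ in $H_x$. Lemma~\ref{lem:keys} then applies with $w=18k/s^2$.

The tree $T$ with singleton items is a stream of width at most $n$. Apply Lemma~\ref{lem:split} with $D=q=\ell$. In the rest of this proof, an item means an item of a substream. An item $\omega$ is \emph{recent at} $v$ if it is closed at $v$, its stream contains $v$, and $\omega$ is alive at the top of the item of that stream containing $v$. At most $\ell(\ell+1)$ items are recent at $v$.

At most $(n+1)(\ell+1)+\ell(\ell+1)\leq\ell^4$ items are alive or recent at $v$. Each of them, unless its top is $v$, is also alive or recent at the parent of $v$. Going down the tree, we can therefore give the items \emph{names} in $\{1,\ldots,\ell^4\}$ so that items that are alive or recent at the same vertex have different names.

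For a far pair $(u,v)$ with $u\in W$, let $\omega$ be the item containing $u$ in the substream that separates $u$ and $v$. There are three cases.

\medskip\noindent\emph{Case 1: $\omega$ is not recent at $v$.}
Going down the tree, colour the items with $2\ell+1$ colours. Each item avoids the colours of the closed items of its stream that are alive at its top, and the colours of the items of smaller level that contain it.

Fix a colour $\gamma$. We define a cograph on each substream, from the largest level to the smallest. Cut each item $\nu$ of colour $\gamma$ into two parts, $\nu\cap W$ and $\nu\setminus W$. Let every other item be a single part. For $\nu$ of colour $\gamma$, say that $\nu\cap W$ \emph{precedes} the parts of an item $\nu'$ if $\nu$ is closed and not alive at the top of $\nu'$. This relation is transitive. By the choice of colours, the parts preceding a given part are totally ordered. Hence its comparability graph is a cograph.

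Substitute edgeless graphs for the parts of items of colour $\gamma$. For any other item, substitute the cograph already defined on the substream that it forms, or a single vertex at the last level. At level 1 we obtain an admissible cograph on $V(G)$. If $\gamma$ is the colour of $\omega$, then no item of smaller level containing $\omega$ was cut, so this cograph contains $uv$. Every $v$ selects all $2\ell+1$ of these cographs.

\medskip\noindent\emph{Case 2: $\omega$ is recent at $v$, and no vertex of $\omega$ alive at $v$ has slot $c(u)$.}
Consider any list of at most $s$ pairs $(\alpha,I)$, where $\alpha$ is a name and $I$ is an interval of the ordered set $Q$. Let $L$ be the set of vertices that, for some listed pair, lie in an item named $\alpha$ and have slot in $I$. Start a new block at each vertex $y$ at which no vertex of $L$ is alive. Let $Z_y$ be the intersection of $L$ with the block containing the parent of $y$. Lemma~\ref{lem:exit} gives an admissible cograph in which each such $y$ is adjacent to all its proper ancestors in $L$.

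For each item recent at $v$, delete from $Q$ the slots of its vertices that are alive at $v$. Pair the name of the item with each maximal interval that remains. This gives at most $n+\ell(\ell+1)\leq3n$ pairs, which we divide into $\lceil3n/s\rceil$ lists. By the choice of names, the set $L$ of each list has no vertex alive at $v$. The cographs of these lists cover all pairs $(u,v)$ of Case 2.

\medskip\noindent\emph{Case 3: some vertex of $\omega$ alive at $v$ has slot $c(u)$.}
Consider any ordered list of at most $s$ pairs (name, slot in $Q$) with distinct slots. As blocks, take the items that have a listed name and lie in no item of smaller level with a listed name. All remaining vertices are singleton blocks, inside which $Z_y=\emptyset$.

Let $X$ be one of the chosen items, and let $c_1,\ldots,c_r$ be the slots listed with its name, in order. For a vertex $z$, let $d_i(z)$ be the distance from the root of the last vertex of $X$ with slot $c_i$ on the path from the root to $z$. Put $d_i(z)=-1$ if there is no such vertex. Give each $z\in X$ with slot $c_j$ the vector
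\[
(d_1(z),\ldots,d_j(z),\infty,\ldots,\infty)
\]
of length $r$. Let $y\notin X$ have its parent in $X$. If $0\leq d_1(y)<\cdots<d_r(y)$, let $Z_y$ consist of the vertices of $X$ whose vectors are lexicographically smaller than $(d_1(y),\ldots,d_r(y))$. Otherwise let $Z_y=\emptyset$. These sets are totally ordered by inclusion.

Suppose that $0\leq d_1(y)<\cdots<d_r(y)$. The last ancestor of $y$ in $X$ with slot $c_j$ has vector $(d_1(y),\ldots,d_j(y),\infty,\ldots,\infty)$, so it is not in $Z_y$. Hence no vertex of $Z_y$ is alive at $y$, and Lemma~\ref{lem:exit} applies. Every other ancestor $z$ of $y$ in $X$ with slot $c_j$ satisfies $d_i(z)\leq d_i(y)$ for all $i$ and $d_j(z)<d_j(y)$. So $z\in Z_y$.

Now list the vertices of $W$ alive at $v$ from earliest to latest. For each, record its slot and the name of its item in the substream separating it from $v$. Divide this sequence into at most $\lceil n/s\rceil$ lists. Items of smaller level containing a recorded item also contain $v$, so their names are not listed. Thus each recorded item is a block, and the increasing condition holds where the path to $v$ leaves it. The cographs of these lists cover all pairs $(u,v)$ of Case 3.

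\medskip
We have constructed at most $2\ell+1+2(\ell^4n^2+1)^s\leq F^s$ cographs. Each $v$ selects at most $2\ell+1+\lceil3n/s\rceil+\lceil n/s\rceil\leq9n/s$ of them.
\end{proof}

\section{Near pairs}\label{sec:near}

In this section $W=V(G)$, and each $H_x$ is the complete bipartite graph between the holders and the users of $x$. We want a typical key used by $v$ to cover $s$ near pairs $(u,v)$ at once.

The difficulty is that once $v$ has used a key, we cannot give that key to a later vertex at which $v$ is alive, since the two may be adjacent. So keys become blocked. We pass each key along a chain of items in narrower and narrower streams, where fewer and fewer vertices can block it. We cannot afford a large supply of keys for every chain, so we double a supply only after it has proved too small.

Put $D=F^{14}$ and $K=F^{7s}$. Let $m_0$ be the least multiple of $D^s$ with $m_0\geq k$, and let $m_i=m_0/D^i$. Then $m_0\leq2k$ and $m_s\geq F^2K^2$. For $0\leq i<s$, put
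\[
a_i=\lceil6F^4m_{i+1}/K\rceil,\qquad C_i=F^{12}m_{i+1}.
\]

The tree $T$ with singleton items is the stream of \emph{depth} 0. For $i<s$, the streams of depth $i+1$ are the substreams of those of depth $i$, obtained from Lemma~\ref{lem:split} with $q=m_{i+1}$. Thus a stream of depth $i$ has width at most $m_i$. An item has the depth of its stream.

An item \emph{encloses} an item $\nu$ if it contains $\nu$ and its stream arises from that of $\nu$ by taking substreams zero or more times. For $r\geq i$, an item of depth $i$ is enclosed by $(D+1)^{r-i}\leq2D^{r-i}$ items of depth $r$.

\begin{Observation}\label{obs:tools}
(a) There is a family $\mathcal H$ of at most $F^4$ sets of slots such that, whenever $X$ is a set of at most $F$ slots and $p\in X$, some $h\in\mathcal H$ satisfies $h\cap X=\{p\}$.

(b) For each $m\geq1$ there is a graph $\Gamma_m$ on $3m$ vertices, of maximum degree at most $F$, in which any two disjoint sets of size at least $m/\ell^6$ are joined by an edge.
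\end{Observation}
\begin{proof}
For (a), take all residue classes modulo the first $F\ell$ primes. There are at most $(F\ell)^3\leq F^4$ of them. The differences between $p$ and the other members of $X$ have fewer than $F\ell$ prime factors in total, so one of these primes divides none of them.

For (b), take $13\ell^{12}$ independent random permutations, and join each vertex to its images, ignoring loops. Two given sets have no edge between them with probability at most $e^{-13m/3}<4^{-3m}$.
\end{proof}

\noindent\textbf{The construction.}
We go down $T$. Whatever is done at $v$ refers only to objects created on the path from the root to $v$.

We create \emph{chains} $\tau=(\nu_0,h_0,\ldots,\nu_i,h_i)$ with $i<s$, where $\nu_j$ is an item of depth $j$ and $h_j$ is a set of slots. Such a chain has \emph{depth} $i$ and \emph{ends at} $\nu_i$. It is \emph{live} when $\nu_i$ is alive. It has a fixed nonempty \emph{pool} $P(\tau)$ of keys, and every vertex of $A\cap\nu_i$ with slot in $h_i$ holds all keys of this pool. A key of $P(\tau)$ is \emph{free for} $\tau$ if it is not used by an alive vertex and does not lie in the pool of a live chain properly extending $\tau$.

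There are two further kinds of keys. Each $u\in A$ is the only holder of a \emph{private} key. For each item $\omega$ of depth $s$, each dyadic subinterval $I$ of $\{0,\ldots,2^\ell-1\}$ and all $h_1,\ldots,h_s\in\mathcal H$, there is a \emph{local} key of $\omega$. It is held by the vertices of $A\cap\omega$ with slots in $I\cap(h_1\cup\cdots\cup h_s)$.

At each vertex $v$ we perform three steps. The integer $\sigma_v(\tau)$ in Step 2 is defined after Step 3.

\medskip\noindent\emph{Step 1.} Create the chain $(\{v\},h_0)$, where $h_0$ is the set of all slots, with a pool of $Ka_0$ new keys.

\medskip\noindent\emph{Step 2.} Treat in turn each item $\nu'$ with top $v$ and depth $i+1$, where $0\leq i\leq s-2$. Let its stream $S'$ be a substream of $S$.

The \emph{debt} of a closed alive item $\omega$ of $S'$ is the total size of the pools of the live chains whose item of depth $i$ lies in $\omega$ and whose item of depth $i+1$ belongs to $S'$. Call $\omega$ \emph{bad} if it contains more than $4F$ alive items of $S$, or if its debt exceeds $4FC_{i+1}$.

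Give $\nu'$ a \emph{seat}, which is a vertex of $\Gamma_{m_{i+1}}$. It must differ from the seats of the closed alive items of $S'$, and it must not be adjacent to the seat of a bad one. The \emph{lenders} of $\nu'$ are the alive items of $S$ that lie in a closed alive item of $S'$ whose seat is adjacent to that of $\nu'$.

From each chain $\tau$ ending at a lender, $\nu'$ \emph{requests} $|\mathcal H|\,a_{i+1}2^{\sigma_v(\tau)}$ keys. If that many are free for $\tau$, divide them equally to form the pools of new chains $(\tau,\nu',h)$, one for each $h\in\mathcal H$. Otherwise $\tau$ \emph{refuses} the request.

\medskip\noindent\emph{Step 3.} This step is performed only if $v\in B$. A stream of depth $i$ containing $v$ is \emph{light} if its closed items contain at most $Fm_i$ vertices alive at $v$. A chain $(\nu_0,h_0,\ldots,\nu_{s-1},h_{s-1})$ is \emph{usable} at $v$ if:
\begin{enumerate}
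\item[(U1)] each $\nu_i$ is closed and alive at $v$, and its stream contains $v$;
\item[(U2)] each $\nu_i$ contains at most $F$ vertices alive at $v$, exactly one of which has its slot in $h_i$;
\item[(U3)] the streams of $\nu_1,\ldots,\nu_{s-1}$ are light.
\end{enumerate}
A key is \emph{offered} to $v$ if it is a local key of an item closed at $v$, or the first key (in a fixed order) of the pool of a usable chain.

Start with $M=\{u\colon(u,v)\text{ is a near pair}\}$. While some offered key has exactly $s$ holders alive at $v$, all of them in $M$, let $v$ use this key and remove these holders from $M$. Finally, let $v$ use the private keys of the vertices left in $M$.

\medskip
It remains to define $\sigma_v$. A \emph{failure} of $\tau$ is a pair $(\nu,\nu')$ such that some chain $(\tau,\nu,h)$ refused the request of $\nu'$. It is \emph{current at} $v$ if both items are alive at $v$, the stream of $\nu'$ contains $v$, and the top of $\nu'$ is strictly before $v$. The \emph{score} $\sigma_v(\tau)$ is the greatest length of a sequence of failures of $\tau$, all current at $v$, in which the second item of each failure starts strictly before the first item of the next.

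Call $\nu'$ a \emph{borrower of $\nu$ at} $v$ if $\nu$ is a lender of $\nu'$, the item $\nu'$ is alive at $v$, and its stream contains $v$.

\begin{Observation}\label{obs:degree}
An item has at most $4F^2$ lenders, and at most $F$ borrowers at any vertex. At most $K$ chains end at any item.
\end{Observation}
\begin{proof}
Alive items of one stream have distinct seats. So the lenders of an item lie in at most $F$ items, none of which was bad. The borrowers of $\nu$ at $v$ all belong to the substream separating $\nu$ from $v$, and their seats are adjacent to the seat of its item containing $\nu$. Finally, at most $(4F^2|\mathcal H|)^i\leq K$ chains end at an item of depth $i$.
\end{proof}

\begin{Lemma}\label{lem:safe}
At every moment, the live chains whose pools contain a given key are totally ordered by extension. The holders alive at $v$ of a key in the pool of a usable chain are exactly those of the $s$ vertices in (U2) that lie in $A$. No holder of a key is adjacent in $G$ to a user of that key.
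\end{Lemma}
\begin{proof}
Suppose that a key passes from $P(\tau)$ to a new chain extending $\tau$. Then $\tau$ is live and the key is free for $\tau$. By induction, all live chains containing the key were prefixes of $\tau$. This proves the first assertion.

A usable chain has the greatest possible depth, so any live chain sharing a key with it is one of its prefixes. An alive holder holds the key through a live chain. This gives the second assertion.

Let $u$ hold a key $x$ that $v$ uses. If $u$ is alive at $v$, then $(u,v)$ is a near pair by Step 3. By Observation~\ref{obs:alive}, it remains to rule out that $v$ is alive at $u$. This is clear for private and local keys.

Otherwise $u$ holds $x$ through a chain $\tau$ whose last item contains $u$. If $\tau$ was created at or before $v$, then this item contains $v$. So $\tau$ is live at $v$ and is a prefix of the usable chain, contrary to (U1). If $\tau$ was created after $v$, then $v$ was alive at that time and $x$ was not free, which is again a contradiction.
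\end{proof}

\begin{Lemma}\label{lem:bounds}
The seats in Step 2 can always be chosen, and the following hold at every vertex $v$.
\begin{enumerate}
\item[(a)] For every $r\geq0$, at most $K/2^r$ of the chains ending at a given item have $\sigma_v\geq r$.
\item[(b)] If $\nu$ has depth $i<s$, then the pools of the chains ending at items that enclose $\nu$ have total size at most $C_i$.
\item[(c)] Let $\nu'$ have top $v$ and depth $i+1$, and let $\nu$ be one of its lenders. The chains ending at $\nu$ that refuse the request of $\nu'$ have pools of total size at most $3F^2m_{i+1}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We use induction down the tree.

\medskip\noindent\emph{Proof of (a).}
The case $r=0$ is in Observation~\ref{obs:degree}. Let $\tau$ end at the given item and have $\sigma_v(\tau)\geq r\geq1$. Let $(\nu,\nu')$ be the last failure in a witnessing sequence. Then $\nu$ is a borrower at $v$ of the given item, and $\nu'$ is a borrower of $\nu$ at $v$. So there are at most $F^2$ possibilities for $(\nu,\nu')$.

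The first $r-1$ failures were already current at the top of $\nu$. Thus, if $\nu$ has depth $i$, each chain $(\tau,\nu,h)$ has a pool of size at least $a_i2^{r-1}$. By (c) at the top of $\nu'$, the number of such $\tau$ is at most
\[
F^2\cdot\frac{3F^2m_{i+1}}{a_i2^{r-1}}\leq\frac K{2^r}.
\]

\noindent\emph{Proof of (b).}
By (a), scores are at most $\ell$, and the sum of $2^{\sigma(\tau)}$ over the chains $\tau$ ending at one lender is at most $(\ell+1)K$. Also $a_rK\leq7F^4m_{r+1}$. Hence the chains ending at an item of depth $r$ have pools of total size at most
\[
4F^2\cdot F^4\cdot(\ell+1)Ka_r\leq F^{11}m_{r+1}.
\]
Summing over the enclosing items gives at most $\sum_{r=i}^{s-1}2D^{r-i}F^{11}m_{r+1}\leq C_i$.

\medskip\noindent\emph{The choice of a seat.}
Use the notation of Step 2, and put $m=m_{i+1}$. By Lemma~\ref{lem:split}, at most $1+m/(4F)$ closed items of $S'$ contain more than $4F$ alive items of $S$. Each chain counted in a debt ends at an item that encloses an alive item of $S'$. So by (b), the debts sum to at most $(m+1)C_{i+1}$. Therefore at most $1+(2m+1)/(4F)\leq m/F$ items are bad, and at most $2m$ of the $3m$ seats are forbidden.

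\medskip\noindent\emph{Proof of (c).}
By Lemma~\ref{lem:safe}, the chains ending at $\nu$ have disjoint pools. A chain refuses only if its pool is smaller than the request plus the number of its keys that are not free. The requests total at most $C_{i+1}$ by (b). We count the two kinds of keys that are not free.

First consider the keys in pools of live chains that continue past $\nu$. Let $\omega$ be the item of $S'$ containing $\nu$, and recall that it is not bad. The item following $\nu$ in such a chain belongs to a substream $S''$ of $S$ that separates its top from $\nu$. The path from $\nu$ to $v$ stays in $S'$, so either $S''=S'$, or $S''$ has larger level and lies inside $\omega$.

The chains with $S''=S'$ contribute at most the debt of $\omega$, which is at most $4FC_{i+1}$. In the other case, the last item of the chain contains an alive item $\nu^\circ\subseteq\omega$ of $S$, and $S''$ is the substream separating $\nu$ from $\nu^\circ$. That last item encloses the item of $S''$ containing $\nu^\circ$. By (b), each of the at most $4F$ choices of $\nu^\circ$ accounts for at most $C_{i+1}$ keys. Together with the requests, we have so far counted at most $9FC_{i+1}\leq m$ keys.

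Next consider the keys in pools of chains ending at $\nu$ that are used by a vertex $b$ alive at $v$. Such a $b$ is not before the top of $\nu$, since otherwise the key could not have entered the pool. By Lemma~\ref{lem:safe}, $b$ took the key from a usable chain passing through $\nu$. Each key that $b$ takes in this way removes a different vertex of $\nu$ from $M$. So by (U2), $b$ takes at most $F$ of them. The first $Fm+1$ such users thus account for at most $F(Fm+1)$ keys.

Suppose that there is a further user, and let $z$ be the next one. Consider a usable chain through $\nu$ from which $z$, or a later such user $b$, took a key. Its last item starts before $z$. Otherwise the first $Fm+1$ users would all lie in closed items of its stream of depth $i+1$ and be alive when the key was taken, contrary to (U3). Consequently each item after $\nu$ in this chain is a borrower, at $z$, of the preceding item. There are at most $K(F|\mathcal H|)^s\leq K^2$ such chains, and each offers only one key.

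The total is at most $m+F(Fm+1)+K^2\leq3F^2m$.
\end{proof}

\begin{Lemma}\label{lem:find}
The loop in Step 3 ends with $|M|<k/s^2$.
\end{Lemma}
\begin{proof}
Suppose that $|M|\geq k/s^2$. We find a key with which the loop can continue. In this proof, ``alive'' means alive at $v$.

For an alive vertex $u$, let $S_0(u)=T$ and $\nu_0(u)=\{u\}$. For $i<s$, let $S_{i+1}(u)$ be the substream of $S_i(u)$ separating $u$ from $v$, and let $\nu_{i+1}(u)$ be its item containing $u$. These items increase with $i$, and all are closed at $v$. The items $\nu_s(u)$ partition the alive vertices.

For each item $\omega=\nu_s(u)$, consider the maximal dyadic intervals containing the slots of at most $F$ alive vertices of $\omega$. If one of them contains the slots of $s$ vertices of $M\cap\omega$, then Observation~\ref{obs:tools}(a) gives a suitable local key. So assume that this never happens.

If $\omega$ has more than $F$ alive vertices, then each of its maximal intervals is half of a dyadic interval containing more than $F$ of their slots. Over all such $\omega$ there are thus at most $2\ell k/F$ maximal intervals, and they account for at most $2\ell sk/F$ vertices of $M$. Discard these vertices. Every other item $\nu_s(u)$ contains fewer than $s$ vertices of $M$, and we keep one from each that has any.

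The kept vertices lie in different items at every depth. So at most $m_i$ of them have the same stream $S_i(u)$. At most $k/(Fm_i)$ streams of depth $i$ are not light. Discard each $u$ for which one of $S_1(u),\ldots,S_{s-1}(u)$ is not light. The set $M_{s-1}$ that remains satisfies
\[
|M_{s-1}|\geq\frac1s\left(\frac k{s^2}-\frac{2\ell sk}F\right)-\frac{sk}F\geq\frac k{2\ell^3}.
\]

Put $t=2\ell+2$. For $i=s-2,\ldots,0$, let $M_i$ consist of those $u\in M_{i+1}$ for which there are $y_1,\ldots,y_t\in M_{i+1}$ such that each $\nu_{i+1}(y_j)$ is a borrower of $\nu_i(u)$ at $v$, and the streams $S_{i+2}(y_j)$ are distinct. We claim that $M_0\neq\emptyset$.

Fix a stream $S'$ of depth $i+1$ containing $v$, and put $m=m_{i+1}$. List in order the vertices $u\in M_{i+1}$ with $S_{i+1}(u)=S'$. Those with a common stream $S_{i+2}(u)$ are consecutive, and number at most $m/D$. From the late end of the list, take $t$ runs of $\lceil m/\ell^6\rceil$ consecutive vertices, skipping $m/D$ vertices between runs. Vertices of different runs then have different streams $S_{i+2}(u)$.

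Let the seat of $u$ mean the seat of $\nu_{i+1}(u)$. For each run, Observation~\ref{obs:tools}(b) shows that fewer than $m/\ell^6$ earlier vertices have a seat adjacent to none of the seats of the run. A vertex that precedes all runs and has an adjacent seat in each belongs to $M_i$. So at most $4tm/\ell^6$ vertices of the list are lost. This also holds if the list is too short to form the runs.

At most $2D^{i+1}$ streams of depth $i+1$ contain $v$. The total loss over all $i$ is therefore at most $8stm_0/\ell^6\leq64k/\ell^4$, which proves the claim.

Call a chain \emph{sound} if it refused no request from a borrower, at $v$, of its last item. We construct vertices $u_i\in M_i$ and sound chains $\tau_i$ ending at $\nu_i(u_i)$, each extending the previous one. Choose any $u_0\in M_0$. The chain $\tau_0$ created for it in Step 1 is sound by Lemma~\ref{lem:bounds}(c), since $Ka_0>3F^2m_1$.

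Given $u_i$ and $\tau_i$ with $i\leq s-2$, take $y_1,\ldots,y_t$ as in the definition of $M_i$, from earliest to latest. Write $\mu_j=\nu_{i+1}(y_j)$. Choose $h^j\in\mathcal H$ so that $y_j$ is the only alive vertex of $\mu_j$ with slot in $h^j$. Since $\tau_i$ is sound, all the chains $(\tau_i,\mu_j,h^j)$ exist.

Suppose that none of them is sound. Then $\tau_i$ has failures $(\mu_j,\mu_j')$, where $\mu_j'$ is an alive item of $S_{i+2}(y_j)$. For $j<t$, the stream $S_{i+2}(y_{j+1})$ has larger level than $S_{i+2}(y_j)$. So $\mu_{j+1}$ lies in the item of $S_{i+2}(y_j)$ that contains $v$, and hence $\mu_j'$ starts no later than $\mu_{j+1}$. The failures with $j=1,3,\ldots,2\ell+1$ now show that $\sigma_v(\tau_i)\geq\ell+1$. This contradicts Lemma~\ref{lem:bounds}(a), as $K<2^{\ell+1}$. So one of these chains is sound, and we take it as $\tau_{i+1}$, with $u_{i+1}=y_j$.

The chain $\tau_{s-1}$ is usable. By Lemma~\ref{lem:safe}, the alive holders of its first key are exactly $u_0,\ldots,u_{s-1}\in M$.
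\end{proof}

\begin{Lemma}\label{lem:near}
The near pairs are covered by $O(k/s^2)$ admissible cographs.
\end{Lemma}
\begin{proof}
We apply Lemma~\ref{lem:keys}. The graphs $H_x$ are admissible by Lemma~\ref{lem:safe}. Let $R(x,v)$ be the set of holders of $x$ alive at $v$, which has size at most $s$. By Step 3, every near pair $(u,v)$ has $u\in R(x,v)$ for some key $x$ used by $v$.

By Lemma~\ref{lem:find}, a vertex uses at most $\lceil k/s\rceil/s+k/s^2\leq3k/s^2$ keys. By Lemma~\ref{lem:bounds}(b), a vertex holds at most
\[
C_0+2D^s(\ell+1)F^{4s}+1\leq2k/F^2+k^{2/3}\leq k/\ell^6
\]
keys.

It remains to label the keys. Call a key \emph{active at} $v$ if it lies in the pool of a chain live at $v$, is a local key of an item alive at $v$, or is the private key of $v$ or of a vertex alive at $v$. Each alive item contains $v$ or a vertex alive at $v$. Hence at most $k(C_0+8kD^sF^{4s}+1)\leq k^3$ keys are active at $v$. Each of them either first appears at $v$ or is active at the parent of $v$. Going down the tree, we can thus give distinct labels in $\{1,\ldots,k^3\}$ to keys that are active at the same vertex. All keys held or used by $v$ are active at $v$, so Lemma~\ref{lem:keys} applies with $w=3k/s^2$.
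\end{proof}

\section{Cograph dimension, treewidth and treedepth}\label{sec:main}

We can now prove the main theorem.

\begin{Theorem}\label{thm:main}
There is an absolute constant $C$ such that, for $k\geq4$, every graph $G$ with $\tw(G)<k$ satisfies
\[
\dc(G)\leq C\,\frac{k\log\log k}{\log k}.
\]
\end{Theorem}
\begin{proof}
By~\eqref{eq:CF}, we may assume that $k$ is large. The complement of the comparability graph of $T$ is an admissible cograph that covers all incomparable pairs.

Divide the slots into $s$ classes of size at most $\lceil k/s\rceil$. The vertices whose slots lie in one class induce a graph of treewidth less than $\lceil k/s\rceil$. By~\eqref{eq:CF}, its non-edges are covered by $\lceil k/s\rceil+1$ admissible cographs. Taking disjoint unions, the same number suffices for all classes together.

Every remaining non-edge is a near pair or a far pair when $A$ is the vertex set of one of the $s$ classes. By Lemmas~\ref{lem:far} and~\ref{lem:near}, these non-edges are covered by $s\cdot O(k/s^2)$ admissible cographs. Observation~\ref{obs:cover} gives $\dc(G)=O(k/s)$.
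\end{proof}

\begin{Corollary}
Every graph of treewidth at most $k$ is the intersection of $O(k\log\log k/\log k)$ permutation graphs.
\end{Corollary}

\begin{Theorem}\label{thm:lower}
For every $k\geq2$, some graph $G$ on $k$ vertices, and hence with $\tw(G)<k$, has $\dc(G)\geq(k-1)/(2\log(4k))$.
\end{Theorem}
\begin{proof}
A cograph on $k$ labelled vertices is described by a rooted binary tree with these vertices as leaves, each internal node being marked as a union or a join. So there are at most $(2k-3)!!\,2^{k-1}\leq(4k)^k$ such cographs. If every graph on these vertices is the intersection of $d$ cographs, then $(4k)^{kd}\geq2^{k(k-1)/2}$.
\end{proof}

A graph has \emph{treedepth} at most $k$ if its vertices can be arranged in a rooted forest with at most $k$ levels so that the ends of every edge are comparable. For this parameter the lower bound has the right order.

\begin{Theorem}\label{thm:td}
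The largest cograph dimension of a graph of treedepth at most $k$ is $\Theta(k/\log k)$.
\end{Theorem}
\begin{proof}
The lower bound follows from Theorem~\ref{thm:lower}. For the upper bound, let $k$ be large, and divide the levels into $\ell$ intervals of at most $\lceil k/\ell\rceil$ consecutive levels. As in Theorem~\ref{thm:main}, $O(k/\ell)$ admissible cographs cover the incomparable pairs and the non-edges within an interval.

Fix an interval, and divide it into at most $3k/\ell^2$ groups of at most $\ell/2$ levels. For each subset of a group, create a key with its own label, held by all vertices on the levels of that subset. For each group, a vertex $v$ below the interval uses the subset of levels on which its ancestor is a non-neighbour of $v$. Each holder of this key is either such an ancestor or incomparable with $v$. So we may take $H_x$ complete bipartite, and let $R(x,v)$ consist of these ancestors.

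A vertex holds at most $2^{\ell/2}$ keys. Lemma~\ref{lem:keys}, whose proof does not use $T$, therefore covers these pairs by $O(k/\ell^2)$ admissible cographs. Summing over the $\ell$ intervals completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Table~\ref{tab:results} summarizes the bounds on the largest cograph dimension.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Graphs of & Lower bound & Upper bound & Bound from~\cite{CF}\\
\hline
treewidth $\leq k$ & $\Omega(k/\log k)$ & $O(k\log\log k/\log k)$ & $k+2$\\
\hline
treedepth $\leq k$ & $\Omega(k/\log k)$ & $O(k/\log k)$ & $k+1$\\
\hline
\end{tabular}
\caption{Bounds from Theorems~\ref{thm:main}, \ref{thm:lower} and~\ref{thm:td}}
\label{tab:results}
\end{table}

The factor $\log\log k$ enters our proof twice. Each entry of a list in Section~\ref{sec:far} takes $\Theta(\log\log k)$ bits to describe, and each link of a chain in Section~\ref{sec:near} divides the width by a power of $\log k$. We have not been able to remove either loss.
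\medskip

\noindent\textbf{Question.} Does every graph of treewidth at most $k$ have cograph dimension $O(k/\log k)$?
\medskip

\noindent\textbf{Question.} Does this hold at least for graphs of pathwidth at most $k$?

\begin{thebibliography}{99}
\bibitem{AS} N.~R. Aravind and C.~R. Subramanian, Intersection dimension and graph invariants, \emph{Discuss. Math. Graph Theory} 41 (2021).
\bibitem{CF} D. Chacko and M.~C. Francis, Representing graphs as the intersection of cographs and threshold graphs, \emph{Electron. J. Combin.} 28(3) (2021), P3.11; arXiv:2001.00798.
\bibitem{CS} L.~S. Chandran and N. Sivadasan, Boxicity and treewidth, \emph{J. Combin. Theory Ser. B} 97 (2007), 733--744.
\bibitem{Clarkson} K.~L. Clarkson, Las Vegas algorithms for linear and integer programming when the dimension is small, \emph{J. ACM} 42 (1995), 488--499.
\bibitem{CLS} D.~G. Corneil, H. Lerchs and L. Stewart Burlingham, Complement reducible graphs, \emph{Discrete Appl. Math.} 3 (1981), 163--174.
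\bibitem{FMM} M.~C. Francis, A. Majumder and R. Mathew, Bounding threshold dimension: realizing graphic Boolean functions as the AND of majority gates, arXiv:2202.12325.
\bibitem{GH} Y. Gurevich and L. Harrington, Trees, automata, and games, \emph{Proc. 14th ACM Symposium on Theory of Computing} (1982), 60--65.
\bibitem{KT} J. Kratochv\'il and Zs. Tuza, Intersection dimensions of graph classes, \emph{Graphs Combin.} 10 (1994), 159--168.
\bibitem{Littlestone} N. Littlestone, Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm, \emph{Machine Learning} 2 (1988), 285--318.
\bibitem{Lupanov} O.~B. Lupanov, On rectifier and switching-and-rectifier schemes, \emph{Dokl. Akad. Nauk SSSR} 111 (1956), 1171--1174.
\bibitem{PR} P. Pudl\'ak and V. R\"odl, Some combinatorial-algebraic problems from complexity theory, \emph{Discrete Math.} 136 (1994), 253--279.
\bibitem{Roberts} F.~S. Roberts, On the boxicity and cubicity of a graph, in \emph{Recent Progress in Combinatorics}, Academic Press (1969), 301--310.
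\end{thebibliography}

\end{document}
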